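\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\Op}{\widetilde O_{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Higher-Order Entrywise Eigenvector Expansion of Low-Rank Random Matrices: A Short Proof and a Corrected Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entrywise expansions of sample eigenvectors are the starting point for refined inference in signal-plus-noise matrix models. Xie and Zhang obtained such an expansion to second order by combining contour integration, moment estimates for powers of the noise, and a term-by-term analysis of a matrix decomposition. This paper gives a short proof from the inequalities of Bernstein and Weyl alone. A one-line leave-one-out recursion bounds the entries of every power of the noise applied to a population eigenvector. These bounds define a norm in which the eigenvalue equation can be expanded directly. The argument removes one hypothesis and lowers the logarithmic factors. It gives the remainder bound of Xie and Zhang verbatim when the signal-to-noise ratio is $O(\sqrt n)$. For every larger polynomial ratio, we show by example that their bound is false as printed, and we prove it with one square replaced by a first power.
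\end{abstract}

\section{Introduction}

\subsection{Background}
Network analysis, matrix denoising, and matrix completion all involve a low-rank matrix observed with noise, whose eigenvectors are estimated by those of the data matrix. Inference for a single node or row requires control of the error in each coordinate. A linear approximation in the noise yields asymptotic normality. Bias correction and Edgeworth expansion require the next term, together with a remainder bound that holds with high probability.

\subsection{Overview}
Let $A=P+E$, where $P$ has low rank and $E$ is symmetric noise, and let $\widehat u_k$ and $u_k$ be corresponding eigenvectors of $A$ and $P$. The main theorem of Xie and Zhang \cite[Theorem 3.1]{XZ} approximates $\widehat u_k-u_k$, uniformly over coordinates, by explicit linear functions of $E$ and $E^2$.

In the Euclidean norm, this is classical perturbation theory. The obstacle in the infinity norm is that $E$ has a large operator norm on $\ell_\infty$. We get around it by working with
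\[
\|x\|_*=\max\Big\{\|x\|_2,\ \sup_{m\ge0}\frac{\|E^mx\|_\infty}{\mu\tau^m}\Big\},
\]
where $\mu$ measures the localization of the population eigenvectors and $\tau\ge\|E\|_2$. By construction, this norm controls the infinity norm, and $E$ has operator norm at most $\tau$ in it. The only thing left for probability to supply is that the population eigenvectors have norm one. A leave-one-out recursion does this.

\subsection{Related work}
The proof in \cite[Appendices B--D]{XZ}, which is the only earlier proof known to us, starts from decompositions in \cite{CTP,Xie} and treats their terms separately. The angles between sample and population eigenvectors are expanded by residue calculus, following \cite{FFHL}. The probabilistic input is adapted from the combinatorial moment estimates in \cite[Lemmas 6.5 and 7.10]{EKYY}. None of these results is used below. More recently, \cite{LWW} studied the second-order bias caused by heterogeneous noise through local laws, and \cite{BCH} studied the fluctuations of outlier eigenvectors through moment bounds for powers of the noise.

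The ideas we use have clear precedents. Controlling eigenvector entries through the vectors $E^mu_j$ is the approach of \cite{EKYY,EBW,CTP,MSC,TV}, where the bounds on these vectors rest on high-moment calculations. Leave-one-out analysis was applied to eigenvectors in \cite{AFWZ,BV}, and our recursion follows its use along the iterates of an algorithm in \cite{ZB,MWCC}. Renorming a space by a supremum over the powers of an operator is a standard device \cite{RS}. The algebra of the expansion is that of Rayleigh--Schr\"odinger theory \cite{Kato}; see \cite{Zhong} for a version with random perturbations. Our contribution is the short recursion for $E^mu_j$ and the observation that, in the resulting norm, the classical algebra already proves the entrywise theorem.

\subsection{Organization}
Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the expansion, compares it with the statement in \cite{XZ}, and reduces it to two propositions. Section~\ref{sec:app} treats delocalized eigenvectors, and Section~\ref{sec:disc} contains a discussion. All proofs are completed in the appendices.

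\subsection{Notations}
We write $[n]=\{1,\dots,n\}$ and $e_i$ for the $i$th standard basis vector. For a matrix $M$, $\|M\|_2$ is the spectral norm and $\|M\|_{2\to\infty}$ is the largest Euclidean norm of a row. As in \cite{XZ}, $X_n=\Op(Y_n)$ means that for each $c>0$ there is a constant $K_c$ with $\Prob(|X_n|\le K_cY_n)\ge1-n^{-c}$ for all large $n$. Here $Y_n$ may be random. References to \cite{XZ} are to the arXiv version of January 2024.

\section{Model setup}\label{sec:model}
Let $A=P+E$ be a symmetric $n\times n$ matrix. The entries $(E_{ij})_{i\le j}$ are independent with mean zero. The signal $P=\sum_{j=1}^d\lambda_ju_ju_j\T$ is deterministic, with fixed rank $d$, nonzero eigenvalues $\lambda_1\ge\dots\ge\lambda_d$, and orthonormal eigenvectors $U=[u_1,\dots,u_d]$. Let $\widehat\lambda_k$ be the $k$th largest eigenvalue of $A$ if $\lambda_k>0$, and the $(n-d+k)$th largest if $\lambda_k<0$. Let $\widehat u_k$ be an associated unit eigenvector. Given a variance scale $\rho_n\in(0,1]$, put
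\[
\sigma:=\sqrt{n\rho_n},\qquad \mu:=\|U\|_{2\to\infty}\ge n^{-1/2},\qquad \alpha_n:=\|U\T EU\|_2 .
\]
The following three assumptions are those of \cite{XZ}.

\begin{assumption}\label{as1}
For positive constants $\beta_\Delta,C_1,C_2,c_0$, we have $n\rho_n/n^{c_0}\to\infty$ and $C_1n^{\beta_\Delta}\sigma\le|\lambda_j|\le C_2n^{\beta_\Delta}\sigma$ for all $j\in[d]$.
\end{assumption}

\begin{assumption}\label{as2}
For a constant $\delta_0>0$, the gap $\Delta_n:=\min\{\min_j|\lambda_j|,\min_{j\ne l}|\lambda_j-\lambda_l|\}$ is at least $\delta_0\min_j|\lambda_j|$.
\end{assumption}

\begin{assumption}\label{as3}
For constants $C_0>0$, $\epsilon_0\in(0,1/2]$, $A_0\ge11$ and some $q_n\in[n^{\epsilon_0},\sqrt n]$, all entries satisfy
\[
\Ex E_{ij}^2\le C_0\rho_n,\qquad \Ex|E_{ij}|^r\le\frac{C_0^r\sigma^r}{nq_n^{r-2}}\quad\text{for }3\le r\le(2\log n)^{A_0\log\log n}.
\]
\end{assumption}

\section{Higher-order entrywise eigenvector stochastic expansion}\label{sec:main}

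\subsection{Main result}
For $k\in[d]$, let
\[
B_k:=I-u_ku_k\T+\sum_{j\in[d]\setminus\{k\}}\frac{\lambda_j}{\lambda_k-\lambda_j}u_ju_j\T,
\]
and define the remainder $t_k$ by
\begin{equation}\label{eq:exp}
\widehat u_k\sgn(u_k\T\widehat u_k)-u_k=B_k\frac{Eu_k}{\lambda_k}+\Big(B_k-\frac12u_ku_k\T\Big)\frac{E^2u_k}{\lambda_k^2}+t_k .
\end{equation}
This is the expansion of \cite[Theorem 3.1]{XZ}, with the same $t_k$.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as1}--\ref{as3}, for every $k\in[d]$,
\begin{equation}\label{eq:main}
\|t_k\|_\infty=\Op\bigg[\mu\bigg\{\frac{\sigma(\log n)^{1/2}}{\Delta_n^2}\,\alpha_n+\frac{\sigma^3(\log n)^{3/2}}{\Delta_n^3}\bigg\}\bigg].
\end{equation}
\end{theorem}

The statement in \cite{XZ} makes the additional assumption that
\begin{equation}\label{eq:extra}
n\rho_n^{1/2}(\log n)^{3\bar\xi}\mu/\Delta_n\to0\quad\text{for some }\bar\xi>1,
\end{equation}
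and asserts, for $\lambda_k>0$ and $\xi\in(1,\bar\xi]$, that
\begin{equation}\label{eq:printed}
\|t_k\|_\infty=\Op\bigg[\mu\bigg\{\frac{\sigma(\log n)^{\xi}}{\Delta_n^2}\Big(\alpha_n+\frac{\sigma^2}{\Delta_n}\Big)^2+\frac{\sigma^3(\log n)^{3\xi}}{\Delta_n^3}\big(1+\sqrt n\,\mu^2\big)\bigg\}\bigg].
\end{equation}
The next theorem determines the exponents $\beta_\Delta$ for which this assertion is true.

\begin{theorem}\label{thm:printed}
Fix $\xi>1$.
\begin{enumerate}
\item[(a)] Under Assumptions \ref{as1}--\ref{as3} with $\beta_\Delta\le1/2$, the bound \eqref{eq:printed} holds for every $k\in[d]$.
\item[(b)] Under Assumptions \ref{as1}--\ref{as3} with any $\beta_\Delta>0$, it holds with $(\alpha_n+\sigma^2/\Delta_n)^2$ replaced by $\alpha_n+\sigma^2/\Delta_n$. In particular, it holds unchanged on the event $\{\alpha_n+\sigma^2/\Delta_n\ge1\}$.
\item[(c)] For every $\beta_\Delta>1/2$, there is a rank-one model that satisfies Assumptions \ref{as1}--\ref{as3} and \eqref{eq:extra}, for every $\bar\xi$, and for which \eqref{eq:printed} is false.
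\end{enumerate}
\end{theorem}

\begin{remark}[The square in \eqref{eq:printed}]
Multiplying $P$ and $E$ by the same positive scalar leaves $t_k$ unchanged but rescales the first term of \eqref{eq:printed}. The square enters in \cite[Lemma D.3]{XZ}, whose proof bounds two of the terms by the first power only. The slip is harmless for the way the bound is used there. The Edgeworth and bootstrap theorems of \cite{XZ} have $\beta_\Delta\le1/2$, and $\alpha_n$ is replaced by an upper bound $(\log n)^\xi\ge1$, after which (b) gives the printed form. Condition \eqref{eq:extra} is not needed in (a) or (b).
\end{remark}

\subsection{Proof architecture}
Theorem~\ref{thm:main} follows from one probabilistic and one deterministic statement. They are linked by the condition
\begin{equation}\label{eq:good}
\|E\|_2\le\tau\qquad\text{and}\qquad\|E^mu_j\|_\infty\le\mu\tau^m\quad\text{for all }m\ge0,\ j\in[d].
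\end{equation}

\begin{proposition}\label{prop:powers}
Suppose Assumption \ref{as3} holds. Fix $c>0$ and let
\begin{equation}\label{eq:tau}
\tau:=9\sigma\sqrt{C_0(c+5)\log n}.
\end{equation}
Then \eqref{eq:good} has probability at least $1-n^{-c}$ for all large $n$.
\end{proposition}

\begin{proposition}\label{prop:det}
Suppose Assumptions \ref{as1} and \ref{as2} hold, and let $\gamma:=1+\sqrt d\,C_2/(C_1\delta_0)$. Let $E$ be any symmetric matrix satisfying \eqref{eq:good} for some $\tau>0$ with $\eps:=\tau/\Delta_n\le1/(20\gamma)$. Then, with $C$ depending only on $\gamma$,
\[
\|t_k\|_\infty\le C\mu\big(\eps\alpha_n/\Delta_n+\eps^3\big)\quad\text{for all }k\in[d].
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $c>0$ and take $\tau$ from \eqref{eq:tau}. Then $\eps=O(n^{-\beta_\Delta}\sqrt{\log n})\to0$. For large $n$, Proposition~\ref{prop:det} therefore applies on the event of Proposition~\ref{prop:powers}, and its conclusion is \eqref{eq:main}.
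\end{proof}

\section{Application to delocalized eigenvectors}\label{sec:app}
The statistical results of \cite{XZ} assume $\mu=O(n^{-1/2})$ and compare $t_k$ with $\sqrt n\rho_n/\Delta_n^2$, the scale of the second-order term. In this case Lemma~\ref{lem:alpha} gives $\alpha_n=\Op(\sqrt{\rho_n\log n})$, and substitution into \eqref{eq:main} yields the following bound.

\begin{corollary}
Under Assumptions \ref{as1}--\ref{as3}, if $\mu=O(n^{-1/2})$, then
\[
\|t_k\|_\infty=\Op\bigg[\frac{\sqrt n\rho_n}{\Delta_n^2}\bigg\{\frac{\log n}{\sqrt n}+\frac{\sigma(\log n)^{3/2}}{\Delta_n}\bigg\}\bigg].
\]
\end{corollary}

The factor in braces tends to zero for every $\beta_\Delta>0$. In \cite[Section 4.1]{XZ}, the remainder is shown to be negligible under the further condition $(n\rho_n)^{3/2}/\Delta_n^2\to0$, which is thus unnecessary for that purpose.

\section{Discussion}\label{sec:disc}
The proof uses only the moments of orders $2$ and $\lceil(\log n)^2\rceil$ from Assumption~\ref{as3}. It uses the polynomial signal-to-noise ratio only to make $\sigma\sqrt{\log n}/\Delta_n$ small. Positive and negative eigenvalues are treated together, and the angles $u_j\T\widehat u_k$ need no separate analysis.

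The separation of the eigenvalues remains essential, because it keeps $B_k$ bounded. We have not revisited the characteristic function arguments by which \cite{XZ} passes from the stochastic expansion to the Edgeworth expansion and the bootstrap.

\appendix

\section{Auxiliary Results}
We use the matrix Bernstein inequality \cite[Theorem 1.4]{Tropp}, applied to both signs. Let $X_l$ be finitely many independent, centered, symmetric $N\times N$ random matrices with $\|X_l\|_2\le R$ and $\|\sum_l\Ex X_l^2\|_2\le V$. Then
\[
\Prob\Big(\Big\|\sum_lX_l\Big\|_2\ge x\Big)\le2N\exp\Big(-\frac{x^2/2}{V+Rx/3}\Big),\qquad x>0.
\]
For $x=2\sqrt{Vs}+2Rs$, the right side is at most $2Ne^{-s}$. The case $N=1$ is the scalar inequality.

\begin{lemma}\label{lem:bern}
Suppose Assumption \ref{as3} holds, fix $c>0$, and let $\tau$ be as in \eqref{eq:tau}. Let $(M_{ij})_{i\le j}$ be deterministic symmetric matrices of a common size $N\le n$, with $\|M_{ij}\|_2\le L$ and $\|\sum_{i\le j}M_{ij}^2\|_2\le nL^2$. For all $n$ beyond a threshold that does not depend on these matrices or on $L$,
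\[
\Prob\Big(\Big\|\sum_{i\le j}E_{ij}M_{ij}\Big\|_2>\frac{\tau L}{3}\Big)\le n^{-c-3}.
\]
\end{lemma}

\begin{proof}
By homogeneity, take $L=1$. Let $r=\lceil(\log n)^2\rceil$, $b=eC_0\sigma/q_n$, and $E'_{ij}=E_{ij}\mathbf 1\{|E_{ij}|\le b\}$. Since $q_n^2\le n$, Assumption~\ref{as3} gives $\Ex|E_{ij}|^r\le(b/e)^r$. Hence
\[
\Prob(E_{ij}\ne E'_{ij})\le e^{-r},\qquad|\Ex E'_{ij}|=|\Ex(E_{ij}-E'_{ij})|\le b^{1-r}\Ex|E_{ij}|^r\le be^{-r}.
\]
Apply Bernstein's inequality to the matrices $(E'_{ij}-\Ex E'_{ij})M_{ij}$, with $R=2b$, $V=C_0\sigma^2$ and $s=(c+5)\log n$. Outside an event of probability $2ne^{-s}+n^2e^{-r}\le n^{-c-3}$, the norm in the statement is at most
\[
2\sigma\sqrt{C_0s}+4bs+n^2be^{-r}.
\]
The last two terms are $o(\sigma)$ because $q_n\ge n^{\epsilon_0}$. For large $n$, the total is at most $3\sigma\sqrt{C_0s}=\tau/3$.
\end{proof}

The next lemma is not needed for Theorem~\ref{thm:main}.

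\begin{lemma}\label{lem:alpha}
Under Assumption \ref{as3}, $\alpha_n=\Op\{\sigma\sqrt{\log n}\,(n^{-1/2}+\mu^2)\}$.
\end{lemma}

\begin{proof}
Each entry of $U\T EU$ has the form $\sum_{i\le j}E_{ij}M_{ij}$ with scalars satisfying $|M_{ij}|\le2\mu^2$ and $\sum_{i\le j}M_{ij}^2\le2$. Apply Lemma~\ref{lem:bern} with $L=2(n^{-1/2}+\mu^2)$ to these $d^2$ entries.
\end{proof}

\section{Proofs for Section \ref{sec:main}}

\subsection{Proof of Proposition \ref{prop:powers}}
Fix $v\in\{u_1,\dots,u_d\}$. For $i\in[n]$, let $Q_i=I-e_ie_i\T$ and define
\[
w_0^{(i)}=Q_iv,\qquad w_{m+1}^{(i)}=Q_iEw_m^{(i)}.
\]
The vector $w_m^{(i)}=(Q_iEQ_i)^mQ_iv$ has $i$th entry zero and is independent of the $i$th row of $E$. Consider the event
\begin{equation}\label{eq:event}
\|E\|_2\le\frac\tau3,\qquad|e_i\T Ew_m^{(i)}|\le\frac\tau3\|w_m^{(i)}\|_\infty\quad\text{for all }i\in[n],\ 0\le m<n.
\end{equation}
For the first inequality, apply Lemma~\ref{lem:bern} with $M_{ii}=e_ie_i\T$ and $M_{ij}=e_ie_j\T+e_je_i\T$ for $i<j$. Here $\sum_{i\le j}M_{ij}^2=nI$, so $L=1$. For each of the others, condition on $Q_iEQ_i$ and apply the lemma with scalar coefficients and $L=\|w_m^{(i)}\|_\infty$. Thus \eqref{eq:event} holds for all $d$ choices of $v$ with probability at least $1-(1+dn^2)n^{-c-3}\ge1-n^{-c}$.

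On this event, let $D_m=\max_i\|E^mv-w_m^{(i)}\|_2$, so that $D_0=\|v\|_\infty\le\mu$. Because the $i$th entry of $w_m^{(i)}$ vanishes for each $i$,
\[
\|E^mv\|_\infty\le D_m,\qquad\text{and hence}\qquad\|w_m^{(i)}\|_\infty\le\|E^mv\|_\infty+D_m\le2D_m.
\]
Moreover,
\[
E^{m+1}v-w_{m+1}^{(i)}=E\big(E^mv-w_m^{(i)}\big)+e_i\,e_i\T Ew_m^{(i)}.
\]
For $m<n$, \eqref{eq:event} therefore gives
\[
D_{m+1}\le\frac\tau3D_m+\frac\tau3\cdot2D_m=\tau D_m.
\]
This proves $\|E^mv\|_\infty\le\mu\tau^m$ for $m\le n$. For $m>n$, we simply have $\|E^mv\|_2\le3^{-n}\tau^m\le\mu\tau^m$. \qed

\subsection{Proof of Proposition \ref{prop:det}}
Write $u=u_k$, $\lambda=\lambda_k$, $B=B_k$ and $F=E/\lambda$.

\medskip\noindent\textbf{Step 1: The norm.}
Define
\[
\|x\|_*=\max\Big\{\|x\|_2,\ \sup_{m\ge0}\frac{\|E^mx\|_\infty}{\mu\tau^m}\Big\},
\]
which is finite because $\|E\|_2\le\tau$. The definition, \eqref{eq:good}, and $|\lambda|\ge\Delta_n$ give
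\[
\|x\|_\infty\le\mu\|x\|_*,\qquad\|Fx\|_*\le\eps\|x\|_*,\qquad\|u_j\|_*=1\quad(j\in[d]).
\]
The matrix $B-I$ is a linear combination of the $u_ju_j\T$, with coefficients of modulus at most $\max_j|\lambda_j|/\Delta_n\le C_2/(C_1\delta_0)$. Consequently,
\begin{equation}\label{eq:B}
\|(B-I)x\|_*\le(\gamma-1)\|U\T x\|_2,\qquad\|Bx\|_*\le\gamma\|x\|_*.
\end{equation}
Below, $O_*(a)$ denotes a vector with $\|\cdot\|_*$-norm $O(a)$, and all implied constants depend only on $\gamma$.

\medskip\noindent\textbf{Step 2: The eigenvalue equation.}
Choose the sign of $\widehat u=\pm\widehat u_k$ so that $u\T\widehat u\ge0$, and write $\widehat u=u+h$ and $\widehat\lambda_k=\lambda(1+\delta)$. Then $u\T h=-\|h\|_2^2/2$ and $\|h\|_2\le\sqrt2$. Weyl's inequality gives $|\delta|\le\eps$. The equation $A\widehat u=\widehat\lambda_k\widehat u$ reads
\[
(I-P/\lambda)(u+h)=(F-\delta I)(u+h).
\]
We have $Bu=0$ and $B(I-P/\lambda)=I-uu\T$, as one checks on each $u_j$ and on the kernel of $P$. Put $g=BFu$ and $\theta=u\T Fu$. Multiplying the equation on the left by $B$, and then separately by $u\T$, gives the exact identities
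\begin{equation}\label{eq:exact}
h=g+B(F-\delta I)h-\tfrac12\|h\|_2^2\,u,\qquad\delta=\theta+u\T(F-\delta I)h.
\end{equation}
Since $\|g\|_*\le\gamma\eps$ and $\frac12\|h\|_2^2\le\|h\|_*/\sqrt2$, the first identity implies
\[
\|h\|_*\le\gamma\eps+\big(2\gamma\eps+2^{-1/2}\big)\|h\|_*.
\]
As $\gamma\eps\le1/20$, we obtain $\|h\|_*\le6\gamma\eps$. In particular $u\T\widehat u>0$, so $h$ is the left side of \eqref{eq:exp}.

\medskip\noindent\textbf{Step 3: Substitution.}
Inserting $h=O_*(\eps)$ into \eqref{eq:exact} gives $h=g+O_*(\eps^2)$ and $\delta=\theta+O(\eps^2)$. Inserting these into the first identity once more gives
\begin{equation}\label{eq:second}
h=g+B(F-\theta I)g-\tfrac12\|g\|_2^2\,u+O_*(\eps^3).
\end{equation}
Let $a=\alpha_n/\Delta_n$. Then $|\theta|\le\|U\T Fu\|_2\le a$, and \eqref{eq:B} gives $g=Fu+O_*(a)$. Since both $g$ and $Fu$ are $O_*(\eps)$,
\[
B(F-\theta I)g=BF^2u+O_*(\eps a),\qquad\|g\|_2^2=u\T F^2u+O(\eps a).
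\]
Therefore $h=BFu+(B-\frac12uu\T)F^2u+O_*(\eps a+\eps^3)$. That is, $t_k=O_*(\eps a+\eps^3)$, and the claim follows from $\|t_k\|_\infty\le\mu\|t_k\|_*$. \qed

\subsection{Proof of Theorem \ref{thm:printed}}
The second term of \eqref{eq:main} is at most the second term of \eqref{eq:printed}, so only the first needs attention. Part (b) is then immediate.

For (a), we have $\Delta_n\le C_2\sqrt n\,\sigma$. By Lemma~\ref{lem:alpha},
\[
\frac{\sigma(\log n)^{1/2}}{\Delta_n^2}\alpha_n=\Op\bigg\{\frac{\sigma^2\log n}{\sqrt n\,\Delta_n^2}(1+\sqrt n\mu^2)\bigg\}=\Op\bigg\{\frac{\sigma^3\log n}{\Delta_n^3}(1+\sqrt n\mu^2)\bigg\},
\]
which is also covered by the second term of \eqref{eq:printed}.

For (c), take $\rho_n=n^{-1/2}$, $u=n^{-1/2}(1,\dots,1)\T$, and $P=\lambda uu\T$ with $\lambda=n^{\beta_\Delta}\sigma$. Let $E_{ij}=\sqrt{\rho_n}\,\zeta_{ij}$, where $(\zeta_{ij})_{i\le j}$ are independent uniform signs. Assumptions \ref{as1}--\ref{as3} hold with $\Delta_n=\lambda$, $C_0=1$ and $q_n=\sqrt n$. The expression in \eqref{eq:extra} equals $n^{-\beta_\Delta}(\log n)^{3\bar\xi}$, which tends to zero.

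We keep the notation of the preceding proof, with $\tau$ from \eqref{eq:tau} and $c=1$. Now $B=I-uu\T$, so $Bg=g$ and $BFg=BF(Fu-\theta u)=BF^2u-\theta g$. On the event \eqref{eq:good}, applying $B$ to \eqref{eq:second} and to \eqref{eq:exp} gives
\begin{equation}\label{eq:Bt}
Bt_1=-2\theta g+O_*(\eps^3),\qquad\text{where }\ \lambda|\theta|=\alpha_n,\quad\lambda^2\|g\|_2^2=\|Eu\|_2^2-\alpha_n^2.
\end{equation}

By the central limit theorem, $u\T Eu/\sqrt{\rho_n}$ converges in law to $\mathrm N(0,2)$. Also $\|Eu\|_2^2=\rho_nn^{-1}\sum_iS_i^2$, where $S_i=\sum_j\zeta_{ij}$, $\Ex S_i^2=n$ and $\Ex S_i^4\le3n^2$. The $S_i^2$ are pairwise independent: given $\zeta_{ij}$, the variables $S_i^2$ and $S_j^2$ are independent, and by symmetry their laws do not depend on $\zeta_{ij}$. Chebyshev's inequality gives $\|Eu\|_2/\sigma\to1$ in probability. Hence, with probability bounded away from zero for large $n$, \eqref{eq:good} holds together with
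\[
\sqrt{\rho_n}\le\alpha_n\le2\sqrt{\rho_n},\qquad\lambda\|g\|_2\ge\sigma/2.
\]

Put $\eta_n=n^{1/2-\beta_\Delta}$, a negative power of $n$. Note that $n^{-1/2}\sigma=\sqrt{\rho_n}$ and $\sigma^2/\lambda=\eta_n\sqrt{\rho_n}$. On the event just described, \eqref{eq:Bt} yields
\[
\|t_1\|_\infty\ge n^{-1/2}\|Bt_1\|_2\ge\frac{\rho_n}{\lambda^2}\big\{1-O\big(\eta_n(\log n)^{3/2}\big)\big\}.
\]
On the same event, the rate in \eqref{eq:printed} is at most
\[
\frac{\rho_n}{\lambda^2}\big\{9\sqrt{\rho_n}(\log n)^\xi+2\eta_n(\log n)^{3\xi}\big\}=o\Big(\frac{\rho_n}{\lambda^2}\Big).
\]
Thus \eqref{eq:printed} fails. \qed

\begin{thebibliography}{99}
\bibitem{AFWZ} E. Abbe, J. Fan, K. Wang, and Y. Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Ann. Statist.} 48 (2020), 1452--1474.

\bibitem{BV} A. Bhardwaj and V. Vu. Matrix perturbation: Davis--Kahan in the infinity norm. arXiv:2304.00328.

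\bibitem{BCH} B. Bhattacharya, A. Chakrabarty, and R. S. Hazra. Outlier eigenvalues and eigenvectors of generalized Wigner matrices with finite-rank perturbations. arXiv:2601.10204.

\bibitem{CTP} J. Cape, M. Tang, and C. E. Priebe. Signal-plus-noise matrix models: eigenvector deviations and fluctuations. \emph{Biometrika} 106 (2019), 243--250.

\bibitem{EBW} J. Eldridge, M. Belkin, and Y. Wang. Unperturbed: spectral analysis beyond Davis--Kahan. \emph{Proc. Mach. Learn. Res.} 83 (2018), 321--358.

\bibitem{EKYY} L. Erd\H{o}s, A. Knowles, H.-T. Yau, and J. Yin. Spectral statistics of Erd\H{o}s--R\'enyi graphs I: Local semicircle law. \emph{Ann. Probab.} 41 (2013), 2279--2375.

\bibitem{FFHL} J. Fan, Y. Fan, X. Han, and J. Lv. Asymptotic theory of eigenvectors for random matrices with diverging spikes. \emph{J. Amer. Statist. Assoc.} 117 (2022), 996--1009.

\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1966.

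\bibitem{LWW} F. Liu, K. Wang, and W. Wang. Geometric bias in eigenspace perturbation under random heterogeneous noise. arXiv:2606.11263.

\bibitem{MWCC} C. Ma, K. Wang, Y. Chi, and Y. Chen. Implicit regularization in nonconvex statistical estimation: Gradient descent converges linearly for phase retrieval, matrix completion, and blind deconvolution. \emph{Found. Comput. Math.} 20 (2020), 451--632.

\bibitem{MSC} X. Mao, P. Sarkar, and D. Chakrabarti. Estimating mixed memberships with sharp eigenvector deviations. \emph{J. Amer. Statist. Assoc.} 116 (2021), 1928--1940.

\bibitem{RS} G.-C. Rota and G. Strang. A note on the joint spectral radius. \emph{Indag. Math.} 22 (1960), 379--381.

\bibitem{TV} B. Tran and V. Vu. Fast exact recovery of noisy matrix from few entries: the infinity norm approach. arXiv:2501.19224.

\bibitem{Tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12 (2012), 389--434.

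\bibitem{Xie} F. Xie. Entrywise limit theorems for eigenvectors of signal-plus-noise matrix models with weak signals. \emph{Bernoulli} 30 (2024), 388--418.

\bibitem{XZ} F. Xie and Y. Zhang. Higher-order entrywise eigenvectors analysis of low-rank random matrices: Bias correction, Edgeworth expansion, and bootstrap. arXiv:2401.15033, January 2024.

\bibitem{Zhong} Y. Zhong. Eigenvector under random perturbation: A nonasymptotic Rayleigh--Schr\"odinger theory. arXiv:1702.00139.

\bibitem{ZB} Y. Zhong and N. Boumal. Near-optimal bounds for phase synchronization. \emph{SIAM J. Optim.} 28 (2018), 989--1016.
\end{thebibliography}

\end{document}
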